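\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Carmichael numbers in arithmetic progressions]{A short proof of Wright's theorem on Carmichael numbers in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright proved that every coprime residue class contains $\gg X^{K/(\log\log\log X)^2}$ Carmichael numbers up to $X$. We give a short proof of a slightly stronger bound. It uses one pigeonhole lemma, applied twice, and one elementary lemma of Erd\H os--Ginzburg--Ziv type. The only non-elementary input is a standard lower bound for primes in progressions. The Baker--Schmidt theorem, the van Emde Boas--Kruyswijk bound, the Brun--Titchmarsh inequality and estimates for smooth shifted primes are not needed.
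\end{abstract}

\maketitle

\section{Introduction}

A Carmichael number is a composite $n$ such that $b^n\equiv b\pmod n$ for all integers $b$. By Korselt's criterion, a squarefree composite $n$ is a Carmichael number if $p-1\mid n-1$ for every prime $p\mid n$. For coprime positive integers $a$ and $M$, let $C_{M,a}(X)$ count the Carmichael numbers $n\le X$ with $n\equiv a\pmod M$. We write $\log_j$ for the $j$-fold iterated natural logarithm.

Alford, Granville and Pomerance \cite{AGP}, following a plan of Erd\H os \cite{Er}, proved that there are infinitely many Carmichael numbers. Banks and Pomerance \cite{BP} treated coprime residue classes conditionally. Matom\"aki \cite{Ma} proved $C_{M,a}(X)\ge X^{1/5}$ for large $X$ when $a$ is a square modulo $M$. Wright \cite{W1} settled the general case: for some $K=K(M)>0$,
\begin{equation}\label{eq:wright}
C_{M,a}(X)\gg X^{K/(\log_3X)^2}.
\end{equation}
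Pomerance \cite{Po} streamlined Wright's argument and obtained the lower bound $X^{1/(6\log_3X)}$. His is the simplest earlier proof that we know. Larsen \cite{La}, by a much longer argument, obtained $X^{1/168-\varepsilon}$ and also settled the non-coprime classes.

We give a new proof of the following statement, which implies \eqref{eq:wright} for every fixed $K>0$.

\begin{theorem}\label{thm:main}
If $\gcd(a,M)=1$, then for all $X$ sufficiently large in terms of $M$,
\[
C_{M,a}(X)\ge X^{1/(3000\log_3X\log_4X)}.
\]
In particular, infinitely many Carmichael numbers are congruent to $a$ modulo $M$.
\end{theorem}

The proof occupies Sections \ref{sec:lemmas} and \ref{sec:proof}. An optional paragraph in Section \ref{sec:extra} improves the exponent to $1/(81\log_3X)$, which has the same order as Pomerance's.

\subsection*{What is new}
The contribution is the proof, not the bound. We make three changes to the argument of Wright and Pomerance.

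\begin{enumerate}
\item \emph{The number of prime factors is fixed in advance.} We multiply exactly $T$ primes congruent to $a$ modulo $M$, where $T\equiv1\pmod{\varphi(M)}$, so the product is automatically in the right class. Lemma \ref{lem:egz} shows that any $2T-1$ of our primes contain a suitable set of $T$. This gives existence and the count together. It replaces three tools used in \cite{W1,Po}: the Baker--Schmidt theorem \cite{BS}, the van Emde Boas--Kruyswijk bound for Davenport's constant, and Matom\"aki's counting lemma.

\item \emph{Primes are sorted by the value of $\lcm(p-1,L)$.} The earlier proofs use primes $p=dk+1$ with $d\mid L$ and require $\gcd(k,L)=1$. They secure this with the Brun--Titchmarsh inequality and a bound for $\sum_{q\mid L}1/q$. By Lemma \ref{lem:korselt}, that whole step can be dropped.

\item \emph{One lemma supplies both families of primes.} The earlier proofs build $L$ from primes $q$ with $q-1$ smooth, found by the Bombieri--Vinogradov theorem \cite{W1} or by Brun's sieve \cite{Po}. Here Lemma \ref{lem:primes}, which produces the primes $p$, also produces the primes $q$.
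\end{enumerate}

\subsection*{What is borrowed}
The pigeonhole argument in Lemma \ref{lem:primes} descends from Prachar \cite{Pr} through \cite{APR,AGP}. We keep Wright's idea \cite{W1} of using only primes that are squares modulo $L$, so as to work in a group of order coprime to $\varphi(M)$. Wright also constructed the primes $q$ and $p$ by a common method in conditional work, assuming a conjecture of Heath-Brown; see \cite{W2} and \cite[\S2]{W3}.

Lemma \ref{lem:egz} combines Olson's group ring argument \cite{Ol} with the induction of Erd\H os, Ginzburg and Ziv \cite{EGZ}. Statements of this kind are familiar in zero-sum theory \cite{GG,He}, and we claim only the application. Carmichael numbers with a prescribed number of prime factors were constructed in \cite{LW} by a different method, based on \cite{La}.

\subsection*{The analytic input}
Let $\pi(z;m,b)$ count the primes $p\le z$ with $p\equiv b\pmod m$. Apart from Chebyshev's estimates, we use just one result on the distribution of primes. It is also used in \cite{W1,Po}.

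\begin{thmA}[{\cite[(0.3) and Theorem 2.1]{AGP}}]
Fix $0<B<5/12$. There is a constant $D$ such that for every large $x$ there is a set of at most $D$ integers, each exceeding $\log x$, with the following property. If no member of the set divides $m$, if $\gcd(b,m)=1$, and if $1\le m\le\min\{x^B,z/x^{1-B}\}$, then $\pi(z;m,b)\ge\pi(z)/(2\varphi(m))$.
\end{thmA}

Take $B=2/5$ and $x=Y^5$, and use Chebyshev's bound $\pi(z)\ge z/(2\log z)$. For every large $Y$ we obtain a set $\mathcal E(Y)$ of at most $D$ integers, each exceeding $\log Y$, such that
\begin{equation}\label{eq:ap}
\pi(z;m,b)\ge\frac{z}{20\,\varphi(m)\log Y}\qquad(Y^4\le z\le Y^5)
\end{equation}
whenever $m\le Y$, $\gcd(b,m)=1$, and $m$ has no divisor in $\mathcal E(Y)$.

\section{Three lemmas}\label{sec:lemmas}

For odd squarefree $L$, let $G_L$ be the group of squares in $(\mathbb Z/L\mathbb Z)^\times$. It is a product of cyclic groups of orders $(q-1)/2$, one for each prime $q\mid L$. As usual, $\omega(L)$ is the number of distinct prime factors of $L$.

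\begin{lemma}\label{lem:primes}
Let $\gcd(a,M)=1$ and let $N$ be sufficiently large in terms of $M$. Let $y\le e^N$ be an integer and let $\mathcal Q$ be a set of $N$ primes, each at most $y$. Then there are a product $L$ of distinct odd primes from $\mathcal Q$, an integer $\Lambda<y^{6N}$, and at least $e^{N/3}$ primes $p$ such that
\[
p\equiv a\pmod M,\qquad p\bmod L\in G_L,\qquad \lcm(p-1,L)=\Lambda .
\]
In particular, these primes are at most $y^{6N}$.
\end{lemma}

\begin{proof}
Put $Y=My^N$. Every $f\in\mathcal E(Y)$ exceeds $\log Y>M$. Let $\mathcal Q'$ consist of the primes in $\mathcal Q$ that do not divide $2M$. For each $f\in\mathcal E(Y)$ with a prime factor in $\mathcal Q'$, mark one such factor. Let $L$ be the product of the unmarked primes in $\mathcal Q'$. Then $ML\le Y$ and $\omega(L)\ge N-D-\omega(2M)$. No $f\in\mathcal E(Y)$ divides $ML$: since $f>M$, it would have a prime factor in $\mathcal Q'$, hence a marked one, and marked primes do not divide $ML$.

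For $b\in G_L$ put $d(b)=\gcd(b-1,L)$. Modulo an odd prime $q$, the nonzero squares are $1$ and $(q-3)/2$ others. The Chinese remainder theorem therefore gives
\[
\sum_{b\in G_L}d(b)=\prod_{q\mid L}\Bigl(q+\frac{q-3}2\Bigr)=(3/2)^{\omega(L)}\varphi(L).
\]
For each $b\in G_L$, take all primes $p\le d(b)Y^4$ with $p\equiv a\pmod M$ and $p\equiv b\pmod L$. By \eqref{eq:ap} with $m=ML$, the total number of primes taken is at least
\[
\sum_{b\in G_L}\frac{d(b)Y^4}{20\,\varphi(M)\varphi(L)\log Y}
=Y^4\,\frac{(3/2)^{\omega(L)}}{20\,\varphi(M)\log Y}\ge Y^4e^{N/3}.
\]
The last inequality holds for large $N$ because $\log(3/2)>1/3$ and $\log Y\le N^2+\log M$.

Each of these primes satisfies $\lcm(p-1,L)=kL$, where $k=(p-1)/d(b)$ is a positive integer less than $Y^4$. Hence at least $e^{N/3}$ of them have the same $k$. For that $k$, put $\Lambda=kL<Y^5\le y^{6N}$.
\end{proof}

\begin{lemma}\label{lem:korselt}
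Let $n$ be squarefree and composite, and suppose that $\lcm(p-1,L)$ has the same value $\Lambda$ for all primes $p\mid n$. If $n\equiv1\pmod L$, then $n$ is a Carmichael number.
\end{lemma}

\begin{proof}
A prime power dividing $\Lambda$ either divides $L$, or divides $p-1$ for every prime $p\mid n$. In both cases it divides $n-1$. Thus $p-1\mid\Lambda\mid n-1$ for every prime $p\mid n$, and Korselt's criterion applies.
\end{proof}

\begin{lemma}\label{lem:egz}
Let $N,s,\lambda,T$ be positive integers with $2^{s-1}\ge N$ and $\lambda^s\mid T$. Let $G$ be an abelian group generated by at most $N$ elements, with $g^\lambda=1$ for all $g\in G$. Then every sequence $g_1,\dots,g_{2T-1}$ in $G$ has a subsequence of exactly $T$ terms with product $1$.
\end{lemma}

\begin{proof}
We use induction on $T$. If $\lambda=1$, as happens when $T=1$, there is nothing to prove. So assume $\lambda\ge2$.

Suppose first that $T$ is a power of a prime $\ell$. Then so is $\lambda$, and $T\ge\lambda^s\ge N\lambda$. Let $h_1,\dots,h_N$ generate $G$, and let $\langle u\rangle$ be a cyclic group of order $T$. In the group ring $\mathbb F_\ell[G\times\langle u\rangle]$, let $I$ be the ideal generated by $1-u,1-h_1,\dots,1-h_N$. In characteristic $\ell$ we have
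\[
(1-u)^T=1-u^T=0,\qquad(1-h_i)^\lambda=1-h_i^\lambda=0.
\]
Since $(T-1)+N(\lambda-1)<2T-1$, every product of $2T-1$ of these generators vanishes, so $I^{2T-1}=0$. Every group element is congruent to $1$ modulo $I$. Therefore
\[
\prod_{j=1}^{2T-1}(1-ug_j)=0.
\]
When this product is expanded, the term $1$ must cancel. So $u^{|J|}\prod_{j\in J}g_j=1$ for some nonempty set $J$ of indices. This means that $\prod_{j\in J}g_j=1$ and that $T$ divides $|J|$. As $0<|J|<2T$, we have $|J|=T$.

Otherwise write $T=T_1T_2$ with coprime $T_1,T_2>1$, and put $\lambda_i=\gcd(\lambda,T_i)$. Then $\lambda=\lambda_1\lambda_2$ and $\lambda_i^s\mid T_i$. Also $G=G_1\times G_2$, where $G_i$ has exponent dividing $\lambda_i$ and is generated by at most $N$ elements. By induction, any $2T_1-1$ terms contain a block of $T_1$ terms whose product lies in $G_2$. We can remove $2T_2-1$ such blocks in succession, because $2T_1-1$ terms remain after the first $2T_2-2$ removals. By induction again, some $T_2$ of the block products multiply to $1$. The union of these blocks has $T$ terms.
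\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $M$ and let $X\to\infty$. Put
\[
N=\lceil6\log_2X\rceil,\qquad s=\lceil3\log N\rceil,
\]
so that $e^{N/3}\ge(\log X)^2$, $e^{s/3}\ge N$ and $2^{s-1}\ge N$.

\medskip
\noindent\textbf{Step 1: the primes $q$.}
The first $s$ primes are at most $s^2\le e^s$. Apply Lemma \ref{lem:primes} to them, with the class $-1$ modulo $2\varphi(M)$. We obtain a set $\mathcal Q$ of $N$ primes $q\equiv-1\pmod{2\varphi(M)}$ such that all the numbers $q-1$ divide a single positive integer less than $y:=s^{12s}$. Let
\[
\lambda=\lcm\{(q-1)/2:q\in\mathcal Q\}.
\]
Then $\lambda$ and all $q\in\mathcal Q$ are at most $y$. Since $\log y\sim36\log N\log\log N$, we have
\begin{equation}\label{eq:small}
\log y=o(N),\qquad s\log\lambda=o(N).
\end{equation}

\medskip
\noindent\textbf{Step 2: the primes $p$.}
Apply Lemma \ref{lem:primes} again, now to $\mathcal Q$ and the class $a$ modulo $M$. We obtain $L$ and a set $\mathcal P$ of $v\ge(\log X)^2$ primes $p\le y^{6N}$. They are all congruent to $a$ modulo $M$, they all lie in $G_L$ modulo $L$, and they all have the same value of $\lcm(p-1,L)$. The group $G_L$ is generated by at most $N$ elements and has exponent dividing $\lambda$.

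\medskip
\noindent\textbf{Step 3: the number of factors.}
Each $(q-1)/2$ is congruent to $-1$ modulo $\varphi(M)$, so $\gcd(\lambda,\varphi(M))=1$. Put $U=(\log X)/(6N\log y)$. By \eqref{eq:small}, we have $U=(\log X)^{1-o(1)}$ and $\varphi(M)\lambda^s=(\log X)^{o(1)}$. By the Chinese remainder theorem there is thus an integer $T$ with
\[
U/2\le T\le U,\qquad T\equiv0\pmod{\lambda^s},\qquad T\equiv1\pmod{\varphi(M)}.
\]
Note that $T\ge2$ and $2T\le\log X\le v$.

Call a $T$-element subset of $\mathcal P$ \emph{good} if its product $n$ is congruent to $1$ modulo $L$. Such an $n$ is a Carmichael number by Lemma \ref{lem:korselt}, and
\[
n\equiv a^T\equiv a\pmod M,\qquad n\le y^{6NT}\le X.
\]
Different good sets have different products.

\medskip
\noindent\textbf{Step 4: the count.}
By Lemma \ref{lem:egz} applied to $G_L$, every $(2T-1)$-element subset of $\mathcal P$ contains a good set. Each good set lies in $\binom{v-T}{T-1}$ such subsets. Hence
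\[
C_{M,a}(X)\ge\frac{\binom v{2T-1}}{\binom{v-T}{T-1}}
=\prod_{i=0}^{T-1}\frac{v-i}{2T-1-i}
\ge\Bigl(\frac v{2T}\Bigr)^T\ge(\log X)^T.
\]
Since $T\ge U/2$ and $N\sim6\log_2X$, this gives
\begin{equation}\label{eq:final}
\log C_{M,a}(X)\ge\frac{\log X\,\log_2X}{12N\log y}=\frac{\log X}{(72+o(1))\log y}.
\end{equation}
Finally, $\log y\sim36\log_3X\log_4X$ and $72\cdot36<3000$. This proves Theorem \ref{thm:main}, and with it \eqref{eq:wright}. \qed

\section{Removing the factor $\log_4X$}\label{sec:extra}

This section is not needed for Wright's theorem. Steps 2--4 apply to any set $\mathcal Q$ of $N$ primes $q\le y$, all congruent to $-1$ modulo $2\varphi(M)$, for which \eqref{eq:small} holds. A different choice of $\mathcal Q$, in the spirit of \cite[Theorem 3]{AGP}, gives the following with no further input.

\begin{theorem}
If $\gcd(a,M)=1$, then $C_{M,a}(X)\ge X^{1/(81\log_3X)}$ for all $X$ sufficiently large in terms of $M$.
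\end{theorem}

\begin{proof}
Keep $N$ and $s$, and put $\mu=2\varphi(M)$, $Y=N^{2/9}$ and $y=\lceil Y^5\rceil$. There are $\gg_M Y/\log Y$ primes $r$ with $Y/(2\mu)<r\le Y/\mu$, and none divides $\mu$. A member of $\mathcal E(Y)$ exceeds $\mu$, so it divides $\mu r$ for at most one such $r$. Discard these values of $r$, of which there are at most $D$. For each remaining $r$, \eqref{eq:ap} gives at least $Y^4/(20\log Y)$ primes $q\le Y^5$ with $q\equiv-1\pmod\mu$ and $q\equiv1\pmod r$. A given $q$ arises from at most five values of $r$, because $(Y/(2\mu))^6>Y^5$. We therefore obtain $\gg_M Y^5/(\log Y)^2$ distinct primes $q$, which is more than $N$. Let $\mathcal Q$ consist of $N$ of them.

Each $q-1$ is the product of $r$ and $(q-1)/r$, and both factors are at most $Z=\lfloor2\mu Y^4\rfloor$. Thus $\lambda\mid(Z!)^2$, so $\log\lambda\ll_M N^{8/9}\log N$, and \eqref{eq:small} holds. Now \eqref{eq:final} applies with $\log y\sim\frac{10}9\log_3X$, and $72\cdot\frac{10}9=80<81$.
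\end{proof}

\begin{thebibliography}{99}

\bibitem{APR} L. M. Adleman, C. Pomerance and R. S. Rumely, \emph{On distinguishing prime numbers from composite numbers}, Ann. of Math. (2) \textbf{117} (1983), 173--206.

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem{BS} R. C. Baker and W. M. Schmidt, \emph{Diophantine problems in variables restricted to the values 0 and 1}, J. Number Theory \textbf{12} (1980), 460--486.

\bibitem{BP} W. D. Banks and C. Pomerance, \emph{On Carmichael numbers in arithmetic progressions}, J. Aust. Math. Soc. \textbf{88} (2010), 313--321.

\bibitem{Er} P. Erd\H os, \emph{On pseudoprimes and Carmichael numbers}, Publ. Math. Debrecen \textbf{4} (1956), 201--206.

\bibitem{EGZ} P. Erd\H os, A. Ginzburg and A. Ziv, \emph{Theorem in the additive number theory}, Bull. Res. Council Israel \textbf{10F} (1961), 41--43.

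\bibitem{GG} W. Gao and A. Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{He} X. He, \emph{Zero-sum subsequences of length $kq$ over finite abelian $p$-groups}, arXiv:1503.06905.

\bibitem{La} D. Larsen, \emph{Carmichael numbers in all possible arithmetic progressions}, arXiv:2504.09056.

\bibitem{LW} D. Larsen and T. Wright, \emph{Carmichael numbers with a specified number of prime factors}, arXiv:2510.16632.

\bibitem{Ma} K. Matom\"aki, \emph{Carmichael numbers in arithmetic progressions}, J. Aust. Math. Soc. \textbf{94} (2013), 268--275.

\bibitem{Ol} J. E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Po} C. Pomerance, \emph{A note on Carmichael numbers in residue classes}, arXiv:2101.09906.

\bibitem{Pr} K. Prachar, \emph{\"Uber die Anzahl der Teiler einer nat\"urlichen Zahl, welche die Form $p-1$ haben}, Monatsh. Math. \textbf{59} (1955), 91--97.

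\bibitem{W1} T. Wright, \emph{Infinitely many Carmichael numbers in arithmetic progressions}, Bull. Lond. Math. Soc. \textbf{45} (2013), 943--952; arXiv:1212.5850.

\bibitem{W2} T. Wright, \emph{A conditional density for Carmichael numbers}, Bull. Aust. Math. Soc. \textbf{101} (2020), 379--388.

\bibitem{W3} T. Wright, \emph{Carmichael numbers and least common multiples of $p-1$}, arXiv:2409.16397.

\end{thebibliography}

\end{document}
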